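\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Negative moments and small values of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann hypothesis and that the zeros of $\zeta(s)$ are simple. Gao and Zhao showed that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}\gg_k T(\log T)^{(k+1)^2}$ for each fixed $k<0$. We prove a Gaussian lower bound for the number of zeros at which $\zeta'(\rho)$ is small. It implies their theorem and makes it uniform in $k$. We then find many zeros with $|\zeta'(\rho)|\le\exp(-c\sqrt{\log T\log\log\log T/\log\log T})$, for any $c<1/\sqrt2$. Finally, we give an explicit constant in the moment bound for every $k<0$.
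\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020)}: 11M06, 11M26

\noindent{\bf Keywords}: negative moments, large deviations, extreme values, Riemann zeta function

\section{Introduction}

Let $\rho$ run over the nontrivial zeros of the Riemann zeta function, with ordinates $\gamma$, and let $N(T)$ count those with $0<\gamma\le T$. We assume throughout that the Riemann hypothesis (RH) holds and that all the zeros are simple. For $k<0$ the moment
\[
J_k(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}
\]
is a weighted average over $V$ of the counting function
\[
\cN(T,V)=\#\{0<\gamma\le T:\ |\zeta'(\rho)|\le e^{-V}\log T\}.
\]

S. M. Gonek \cite{Gonek} and D. Hejhal \cite{Hejhal} conjectured that $J_k(T)$ has order $T(\log T)^{(k+1)^2}$. For $k>-3/2$, C. P. Hughes, J. P. Keating and N. O'Connell \cite{HKO} predicted more precisely that
\begin{equation}\label{HKO}
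J_k(T)\sim g(k)a(k)\frac T{2\pi}(\log T)^{(k+1)^2},
\end{equation}
where
\[
g(k)=\frac{G(k+2)^2}{G(2k+3)},\qquad a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\ge0}\frac{d_k(p^m)^2}{p^m}.
\]
Here $G$ is the Barnes function and $\zeta(s)^k=\sum d_k(n)n^{-s}$.

Gonek \cite{Gonek} proved that $J_{-1}(T)\gg T$, and M. B. Milinovich and N. Ng \cite{MN} obtained half of the predicted constant in this case. See A. Pearce-Crump \cite{PC1,PC2} for recent variants. W. Heap, J. Li and J. Zhao \cite{HLZ} showed that
\begin{equation}\label{GZ}
J_k(T)\gg_kT(\log T)^{(k+1)^2}
\end{equation}
for rational $k<0$, and P. Gao and L. Zhao \cite{GZ} proved this for all real $k<0$. In both papers $k$ is fixed and the constant is not specified. The limit $k\to-\infty$ concerns the least value of $|\zeta'(\rho)|$. Here Ng \cite{Ng} showed that $|\zeta'(\rho)|\ll\exp(-c\sqrt{\log\gamma/\log\log\gamma})$ infinitely often, for some $c>0$.

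The bound \eqref{GZ} alone says very little about $\cN(T,V)$, since one very small value of $\zeta'(\rho)$ could account for it. Our first result bounds $\cN(T,V)$ at each level $V$, up to a constant multiple of $\sqrt{\log T/\log\log T}$.

\begin{theorem}\label{thmtail}
Assume RH and that the zeros are simple. There is an absolute constant $C$ with the following property. Let $K\ge2$, and suppose that
\[
\cL:=\log\Big(\frac{\log T}{K^2\log K}\Big)\ge C .
\]
Then, for $0\le V\le K\cL$,
\[
\cN(T,V)\ge\frac{N(T)}{\sqrt{\cL}}\exp\Big(-\frac{V^2}{\cL}-CK^2\Big).
\]
\end{theorem}

In particular, for each fixed $k<0$,
\[
\#\{0<\gamma\le T:\ |\zeta'(\rho)|\le(\log T)^{1+k}\}\gg_k\frac{N(T)}{(\log T)^{k^2}\sqrt{\log\log T}}.
\]
This is the order that the random matrix model suggests when $k>-3/2$. Integrating Theorem \ref{thmtail} over $V$ gives \eqref{GZ} for every $k<0$. It also gives the following bound, in which $k$ may vary freely with $T$.

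\begin{corollary}\label{coruniform}
Assume RH and that the zeros are simple. There is an absolute constant $C$ such that, for all $T\ge C$ and all $k\le-1$,
\[
J_k(T)\ge\big(Ck^2\log|2k|\big)^{-k^2}\,T(\log T)^{(k+1)^2}.
\]
\end{corollary}

The next theorem reaches beyond the range of Theorem \ref{thmtail}. It improves the exponent in Ng's bound by an unbounded factor.

\begin{theorem}\label{thmextreme}
Assume RH and that the zeros are simple. Let $0<c<1/\sqrt2$ and $\varepsilon>0$. For large $T$, at least $T^{1-2c^2-\varepsilon}$ zeros with $0<\gamma\le T$ satisfy
\[
|\zeta'(\rho)|\le\exp\Big(-c\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\Big).
\]
\end{theorem}

For fixed $0<x<\sqrt2$ and $k=-x\sqrt{\log T\log\log T/\log\log\log T}$, the choice $c=x/2$ gives $J_k(T)\ge T^{1+x^2/2-o(1)}$. Our last result makes \eqref{GZ} explicit throughout its range. Put
\[
b(k)=(4/\pi)^{2|k|}\quad(-1\le k<0),\qquad b(k)=(4/\pi)^2e^{1+k}\quad(k\le-1).
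\]

\begin{theorem}\label{thmexplicit}
Assume RH and that the zeros are simple. For fixed $k<0$ and $y>0$,
\[
J_k(T)\ge\big(c(k,y)+o(1)\big)a(k)\frac T{2\pi}(\log T)^{(k+1)^2},
\]
where
\[
c(k,y)=b(k)\frac{(y^2e^{-y})^{|k|}}{\Gamma(k^2)}\int_0^1\Big(1+\frac{2u}{|k|}\Big)e^{-2yu}u^{k^2-1}\,du .
\]
Moreover $c(k,1)\ge e^{2k}/(2\Gamma(1+k^2))$ for all $k<0$.
\end{theorem}

The proportion $c(k,y)/g(k)$ of the conjecture \eqref{HKO} tends to $1$ as $k\to0$. Some values, rounded down, are as follows.
\[
\begin{array}{c|ccccc}
k&-1/4&-1/2&-3/4&-1&-5/4\\ \hline
y&3/2&5/4&1&1&1\\
c(k,y)&1.02&0.90&0.68&0.43&0.15\\
c(k,y)/g(k)&0.89&0.79&0.64&0.43&0.12
\end{array}
\]

All three theorems rest on one comparison principle, Proposition \ref{propcompare}. We divide a vertical line near the critical line into intervals, one for each zero, and bound $|\zeta'(\rho)|$ by the values of $|\zeta|$ on the interval belonging to $\rho$. The division comes from the conformal description of entire functions with real zeros (see \cite{EY}). The constant $4/\pi$ comes from the isoperimetric argument of T. Carleman \cite{Carleman}.

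It then remains to study $\zeta$ on that line. For Theorem \ref{thmtail} we use an inequality of K. Soundararajan \cite{Sound}, a splitting of the primes in the manner of A. J. Harper \cite{Harper}, and a replacement argument of Lindeberg's type. Gaussian lower bounds for large values of $\zeta$ are due to L.-P. Arguin and E. Bailey \cite{AB} and to Arguin and N. Creighton (see the account in \cite{BFH}). For small values, H. M. Bui, A. Florea and A. Heycock \cite{BFH} proved an upper bound which matches our Proposition \ref{propgauss} when $V=\kappa\log\log T$ with $0<\kappa<1/2$.

For Theorem \ref{thmextreme} we use the weights of A. Bondarenko and K. Seip \cite{BS}, with a refinement of R. de la Bret\`eche and G. Tenenbaum \cite{BT}, and an eigenvector device from coding theory \cite{NS}. The sign is reversed by a kernel of H. L. Montgomery \cite{Mont}. A. Chirre and K. Mahatab \cite{CM} obtained values of both signs at this scale for the argument of $\zeta$. The mean value estimate behind Theorem \ref{thmexplicit} is in the spirit of J. B. Conrey and A. Ghosh \cite{CG} and of \cite{Gonek}.

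Two natural goals are not reached here. We do not improve the order of \eqref{GZ} for fixed $k\le-3/2$, where it is expected to be too small. Nor do we attain the constant in \eqref{HKO}, and at $k=-1$ the proportion $1/2$ of \cite{MN} is better than ours. In T. Tao's matrix model \cite{Tao} for the Alternative Hypothesis, the analogue of $J_{-1}$ is asymptotically half of its unitary value. This suggests, though it does not prove, that passing $1/2$ at $k=-1$ requires excluding that hypothesis.

\section{Preliminaries}

We write $L=\log T$, $L_2=\log L$ and $L_3=\log L_2$. The letter $p$ always denotes a prime, and $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The Riemann--von Mangoldt formula reads
\begin{equation}\label{NT}
N(T)=\frac T{2\pi}\log\frac T{2\pi e}+O(\log T).
\end{equation}
For $\alpha>0$ put
\[
D_\alpha(t)=\sum_\gamma\frac{\alpha}{\alpha^2+(t-\gamma)^2}=\Re\frac{\xi'}{\xi}(\half+\alpha+it),
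\]
where ordinates of both signs are included. By Stirling's formula, for $\alpha\le1$ and $t\ge2$,
\begin{equation}\label{D}
D_\alpha(t)=\frac12\log\frac t{2\pi}+\Re\frac{\zeta'}{\zeta}(\half+\alpha+it)+O(1/t).
\end{equation}
The first lemma follows on RH from \cite[Theorems 9.2 and 9.6]{Tit}.

\begin{lemma}\label{lemsize}
Let $0<\alpha\le1/4$. For $\Re s\ge\half+\alpha$ and $|t|\ge2$, where $t=\Im s$, we have
\[
\arg\zeta(s)\ll\log|t|,\qquad \log\zeta(s)\ll\log(1/\alpha)\log|t|,\qquad \frac{\zeta'}{\zeta}(s)\ll\frac{\log|t|}{\alpha}.
\]
\end{lemma}

\begin{lemma}\label{lemsums}
For $x\ge2$ we have $\sum_{p\le x}1/p=\log\log x+O(1)$ and $\sum_{p\le x}(\log p)/p=\log x+O(1)$. For fixed $k<0$, as $x\to\infty$,
\[
\sum_{n\le x}\frac{d_k(n)^2}n\sim\frac{a(k)}{\Gamma(1+k^2)}(\log x)^{k^2}.
\]
\end{lemma}

The first two estimates are Mertens'. The third follows from Karamata's Tauberian theorem, since $\sum d_k(n)^2n^{-1-\delta}\sim a(k)\delta^{-k^2}$ as $\delta\to0^+$. We also need the main inequality of \cite{Sound} slightly to the right of the critical line.

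\begin{lemma}\label{lemsound}
Let $x=T^{1/20}$ and $\sigma=\half+1/\log x$. Put
\[
w_n=n^{-1/\log x}\max\Big(1-\frac{\log n}{\log x},0\Big),\qquad
Y_p(\theta)=-\frac{w_p\cos\theta}{\sqrt p}-\frac{w_{p^2}\cos2\theta}{2p}.
\]
For $T$ large and $T/2\le t\le T$,
\[
\log|\zeta(\sigma+it)|\le-\sum_{p\le x}Y_p(t\log p)+O(1).
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 1]{Sound}, with $\varrho$ running over all zeros of $\zeta$, trivial ones included,
\[
-\frac{\zeta'}\zeta(s)=\sum_{n\le x}\frac{\Lambda(n)}{n^s}\frac{\log(x/n)}{\log x}+\frac1{\log x}\bigg(\Big(\frac{\zeta'}\zeta\Big)'(s)+\sum_\varrho\frac{x^{\varrho-s}}{(\varrho-s)^2}-\frac{x^{1-s}}{(1-s)^2}\bigg).
\]
Integrate from $\sigma+it$ to $\infty+it$ and take real parts. Let $\alpha=1/\log x$. The nontrivial zeros contribute at most $D_\alpha(t)/(e\log x)$. By \eqref{D}, the term $(\zeta'/\zeta)'$ contributes $-D_\alpha(t)/\log x+O(1)$. The pole, the trivial zeros and the powers $p^r$ with $r\ge3$ contribute $O(1)$. The lemma follows because $D_\alpha(t)>0$.
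\end{proof}

\section{Proofs of the theorems}

\subsection{The comparison principle}

From now on $y>0$ is fixed, $T$ is large, and
\[
\alpha=y/L,\qquad\sigma=\half+\alpha,\qquad A_y=e^{(y+1)/2}/y .
\]
The first proposition passes from the line $\Re s=\sigma$ to the zeros.

\begin{proposition}\label{propcompare}
{\rm(i)} For each $t\in[L^2,T-L]$ there is a zero with $\gamma=t+O(1)$ and $|\zeta'(\rho)|\le A_yL|\zeta(\sigma+it)|$.

{\rm(ii)} Let $\mathcal A(V)=\{t\in[T/2,T-L]:A_y|\zeta(\sigma+it)|\le e^{-V}\}$. Uniformly for real $V$,
\[
\cN(T,V)\ge\tfrac17L\meas\mathcal A(V)-O(L^2).
\]

{\rm(iii)} For every $k<0$,
\[
J_k(T)\ge\frac{b(k)}\pi(y^2e^{-y})^{|k|}L^{2k}\int_{L^2}^{T-L}|\zeta(\sigma+it)|^{2k}D_\alpha(t)\,dt .
\]
\end{proposition}

The other three propositions supply the estimates on that line.

\begin{proposition}\label{propgauss}
Let $y=20$. If $C$ is a sufficiently large absolute constant and $K,\cL,V$ are as in Theorem \ref{thmtail}, then
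\[
\meas\mathcal A(V)\ge T\cL^{-1/2}\exp(-V^2/\cL-CK^2).
\]
\end{proposition}

\begin{proposition}\label{propextreme}
Let $y=1$ and fix $0<\beta<1$. There is a subset of $[2L^3,T-2L^3]$, of measure at least $T^{1-\beta-o(1)}$, on which
\[
\min_{|u|\le L^3}\log|\zeta(\sigma+it+iu)|\le-\big(\sqrt{\beta/2}+o(1)\big)\sqrt{LL_3/L_2}.
\]
\end{proposition}

\begin{proposition}\label{propmean}
For fixed $k<0$ and $y>0$,
\[
\int_{L^2}^{T-L}|\zeta(\sigma+it)|^{2k}D_\alpha(t)\,dt\ge(1+o(1))T\sum_{n\le T/L^6}\frac{d_k(n)^2}{n^{2\sigma}}\Big(\frac L2+\frac{\log n}{|k|}\Big).
\]
\end{proposition}

\subsection{Deduction of the results}

Under the hypotheses of Theorem \ref{thmtail} we have $V^2/\cL+CK^2\le2K^2\cL\le4\cL e^{-\cL}L$. Hence, when $C$ is large,
\begin{equation}\label{notsmall}
\cL^{-1/2}\exp(-V^2/\cL-CK^2)\ge T^{-1/4}.
\end{equation}
The error term in Proposition \ref{propcompare}(ii) is therefore negligible, and Theorem \ref{thmtail} follows from Proposition \ref{propgauss} after enlarging $C$.

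Now let $\kappa=-k>0$ and $K=\kappa+2$, and suppose that $\cL\ge C$. For $\kappa\cL\le V\le\kappa\cL+\sqrt{\cL}$ we have $2\kappa V-V^2/\cL\ge\kappa^2\cL-1$. Thus
\[
J_k(T)\ge L^{2k}\int_0^\infty2\kappa e^{2\kappa V}\cN(T,V)\,dV\ge2\kappa N(T)L^{2k}e^{\kappa^2\cL-CK^2-1}.
\]
This gives \eqref{GZ} for fixed $k<0$, and Corollary \ref{coruniform} when $\cL\ge C$. If $\kappa\ge1$ and $\cL<C$, then H\"older's inequality and $J_{-1}(T)\gg T$ give
\[
J_k(T)\ge N(T)\big(J_{-1}(T)/N(T)\big)^{\kappa}\ge N(T)L^{2k}\ge N(T)L^{2k}e^{\kappa^2(\cL-C)},
\]
which proves the corollary in the remaining case.

For Theorem \ref{thmextreme}, choose $\beta<1$ with $2c^2<\beta<2c^2+\varepsilon$. By Proposition \ref{propcompare}(i), each $t$ in the set of Proposition \ref{propextreme} lies within $L^3+O(1)$ of the ordinate of a zero of the required kind. Each zero serves a set of $t$ of measure $O(L^3)$, so there are at least $T^{1-\beta-o(1)}$ such zeros.

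Finally, by Lemma \ref{lemsums} and partial summation, the sum in Proposition \ref{propmean} is asymptotic to
\[
\frac{a(k)L^{k^2+1}}{2\Gamma(k^2)}\int_0^1\Big(1+\frac{2u}{|k|}\Big)e^{-2yu}u^{k^2-1}\,du .
\]
With Proposition \ref{propcompare}(iii), this gives the first assertion of Theorem \ref{thmexplicit}. For the second, let $I$ be the mean of $(1+2u/|k|)e^{-2u}$ against the probability measure $d(u^{k^2})$ on $[0,1]$. Then $\Gamma(1+k^2)c(k,1)=b(k)e^kI$. If $k\le-1$, use $I\ge e^{-2}$ and $16/(\pi^2e)>1/2$. If $k>-1$, then $b(k)\ge1$ and $I\ge\int_0^1(1+2u)e^{-2u}du=1-2e^{-2}>1/2$, because this integrand is decreasing.

\section{Proof of Proposition \ref{propcompare}}

Consider the real entire function
\[
F(z)=e^{\pi z/4}\xi(\half+iz)=\xi(\half)e^{\pi z/4}\prod_{\gamma>0}(1-z^2/\gamma^2).
\]
For any ordinate $\gamma$ we may write
\begin{equation}\label{product}
\frac{F(z)}{F'(\gamma)}=(z-\gamma)e^{\pi(z-\gamma)/4}\prod_{\gamma'\ne\gamma}\Big(1+\frac{z-\gamma}{\gamma-\gamma'}\Big),
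\end{equation}
with the factors ordered by $|\gamma'|$. For $\Im z>0$, let $\phi_\gamma(z)$ be $\frac\pi4\Im z$ plus the sum of the principal arguments of the linear factors. This is a continuous argument of \eqref{product}. Its boundary value is $\pi$ on the gap to the left of $\gamma$ and $0$ on the gap to the right. So passing to the next ordinate adds $\pi$ to $\phi_\gamma$. Also
\begin{equation}\label{monotone}
\frac\partial{\partial t}\phi_\gamma(t+ih)=\Im\frac{F'}F(t+ih)=-D_h(t)<0\qquad(h>0).
\end{equation}
As $D_h$ has infinite integral over every half-line, $t\mapsto\phi_\gamma(t+ih)$ is a decreasing bijection of $\mathbb R$. Therefore the intervals
\[
I_\gamma=\{t:\ 0\le\phi_\gamma(t+i\alpha)\le\pi\}
\]
cover $\mathbb R$, have disjoint interiors, and satisfy
\begin{equation}\label{mass}
\int_{I_\gamma}D_\alpha(t)\,dt=\pi .
\end{equation}

\begin{lemma}\label{lempoint}
For $t\in I_\gamma$ we have $|F(t+i\alpha)|\ge e^{-1/2}\alpha|F'(\gamma)|$.
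\end{lemma}

\begin{proof}
Put $z=t+i\alpha$, $\theta=\arg(z-\gamma)$ and $\phi=\phi_\gamma(z)$. If $r$ is real and $w=1+re^{i\theta}$ has principal argument $\psi$, then $0<\theta-\psi<\pi$ and $|w|\sin(\theta-\psi)=\sin\theta$. The concavity of $\log\sin$ gives $\log|w|\ge\psi\cot\theta$. This applies to each factor of the infinite product in \eqref{product}, and the exponential factor satisfies the same relation with equality. Since $|z-\gamma|=\alpha/\sin\theta$, we obtain
\[
\log\frac{|F(z)|}{\alpha|F'(\gamma)|}\ge-\log\sin\theta+(\phi-\theta)\cot\theta .
\]
The right side is unchanged under $(\theta,\phi)\mapsto(\pi-\theta,\pi-\phi)$, so we may suppose that $\theta\le\pi/2$. It is then at least $-\log\sin\theta-\theta\cot\theta$. This function has derivative $(\theta-\sin2\theta)/\sin^2\theta$, so it is least at the root $\theta_0\in(0,\pi/2)$ of $\theta=\sin2\theta$. As $\sin(3\pi/5)>3\pi/10$, we have $\theta_0>3\pi/10$ and hence $S:=\sin^2\theta_0>0.65$. The least value is $-\frac12\log S-2(1-S)$, which increases with $S\ge1/4$ and exceeds $-1/2$ at $S=0.65$.
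\end{proof}

\begin{lemma}\label{lemarea}
We have
\[
\frac1\pi\int_{I_\gamma}\Big|\frac{F'(\gamma)}{F(t+i\alpha)}\Big|^2D_\alpha(t)\,dt\le\Big(\frac\pi{4\alpha}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $U=\{z:0<\Im z<\alpha,\ 0<\phi_\gamma(z)<\pi\}$ and $v=F'(\gamma)/F$. Fix $0<\phi<\pi$. By \eqref{monotone}, the set $\phi_\gamma=\phi$ is a smooth curve $z_\phi(h)$, parametrized by its height $h>0$. Along it
\[
1=\Im z_\phi'(h)=\Im(F/F')\,\frac d{dh}\log|F|,
\]
and $\Im(F/F')>0$, so $|F|$ is strictly increasing. The local inverse of $F/F'(\gamma)$ at $\gamma$ carries an initial segment of the ray of argument $\phi$ to an arc on which $\phi_\gamma=\phi$. This arc meets every small height, so $z_\phi(h)\to\gamma$ as $h\to0$. It follows that $v$ maps $U$ bijectively onto
\[
\{\lambda e^{-i\phi}:\ 0<\phi<\pi,\ \lambda>|v(z_\phi(\alpha))|\}.
\]

The function $w=\tanh(\pi(z-\gamma)/(4\alpha))$ maps the strip $0<\Im z<\alpha$ conformally onto the upper half of the unit disc. Regard $v$ as a function of $w\in w(U)$. For $0<r\le1$, let $E_r$ be the complement of $v(w(U)\cap\{|w|<r\})$ in the open lower half-plane, and let $A(r)$ be its area. Polar coordinates and \eqref{monotone} give
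\[
A(1)=\frac12\int_0^\pi|v(z_\phi(\alpha))|^2d\phi=\frac12\int_{I_\gamma}\Big|\frac{F'(\gamma)}{F(t+i\alpha)}\Big|^2D_\alpha(t)\,dt .
\]
Since $v=\pi/(4\alpha w)+O(1)$ near $w=0$, the set $E_r$ lies in a half-disc of radius $\pi/(4\alpha r)+O(1)$ as $r\to0$. Thus $\limsup_{r\to0}r^2A(r)\le\frac\pi2(\pi/(4\alpha))^2$. It suffices to show that $r^2A(r)$ is nonincreasing.

For $r<1$ let $C_r=w(U)\cap\{|w|=r\}$, which has length at most $\pi r$. The boundary of $E_r$ in the open half-plane lies in $v(C_r)$, because $v$ is real or infinite on the part of $\partial U$ below height $\alpha$. By reflection and the isoperimetric inequality, a bounded subset of a half-plane with area $A$ has relative boundary of length at least $\sqrt{2\pi A}$. Hence
\[
2\pi A(r)\le\Big(\int_{C_r}|v'(w)||dw|\Big)^2\le\pi r\int_{C_r}|v'(w)|^2|dw| .
\]
On the other hand $A(r)=A(1)+\int_r^1\int_{C_s}|v'(w)|^2|dw|\,ds$. So $A$ is locally absolutely continuous and $2A(r)\le-rA'(r)$ almost everywhere, as required.
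\end{proof}

We now return to $\zeta$. Number all the ordinates increasingly, with $\gamma_1$ the least positive one. Since $F(t+i\alpha)=e^{\pi(t+i\alpha)/4}\overline{\xi(\sigma+it)}$, we have
\[
\phi_{\gamma_n}(t+i\alpha)=n\pi+\pi\alpha/4-\arg\xi(\sigma+it),
\]
where the argument vanishes at $t=0$. Let $t\in I_\gamma\cap[L^2,T-L]$ with $\gamma=\gamma_n$. Stirling's formula, Lemma \ref{lemsize} and \eqref{NT} show that $n=N(t)+O(\log t)$, and hence that $\gamma=t+O(1)$. In particular $0<\gamma\le T$. Stirling's formula also gives
\begin{equation}\label{stirling}
\Big|\frac{F(t+i\alpha)}{F'(\gamma)}\Big|=\big(1+O(1/t)\big)\Big(\frac t{2\pi}\Big)^{\alpha/2}\Big|\frac{\zeta(\sigma+it)}{\zeta'(\rho)}\Big|\le e^{y/2}\Big|\frac{\zeta(\sigma+it)}{\zeta'(\rho)}\Big|,
\end{equation}
since the factor $(2\pi)^{-\alpha/2}$ absorbs the error. With Lemma \ref{lempoint}, this proves (i).

For (ii), let $\Phi$ be smooth and convex with $-1\le\Phi'\le0$. Then $\Phi(\log|\zeta(s)|)$ is subharmonic on the rectangle $\sigma\le\Re s\le\sigma_1$, $T/2\le\Im s\le T-L$, so its outward normal derivative has nonnegative integral over the boundary. Let $\sigma_1\to\infty$. By Lemma \ref{lemsize}, and the bound $\zeta'/\zeta(s)\ll2^{-\Re s}$ for $\Re s\ge2$, the top, bottom and right sides contribute $O(L^2)$. Therefore
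\[
\int_{T/2}^{T-L}\big|\Phi'(\log|\zeta(\sigma+it)|)\big|\,\Re\frac{\zeta'}\zeta(\sigma+it)\,dt\ge-O(L^2).
\]
Let $|\Phi'|$ tend to the indicator of $(-\infty,-V-\log A_y]$. By \eqref{D},
\[
\int_{\mathcal A(V)}D_\alpha(t)\,dt\ge\big(L/2-O(1)\big)\meas\mathcal A(V)-O(L^2).
\]
If $I_\gamma$ meets $\mathcal A(V)$, then $\gamma$ is counted by $\cN(T,V)$, by the proof of (i). So the left side is at most $\pi\cN(T,V)$ by \eqref{mass}, and (ii) follows.

For (iii) we note that
\[
\frac1\pi\int_{I_\gamma}\Big|\frac{F(t+i\alpha)}{\alpha F'(\gamma)}\Big|^{2k}D_\alpha(t)\,dt\le\frac1{b(k)} .
\]
For $k\ge-1$ this follows from Lemma \ref{lemarea}, \eqref{mass} and H\"older's inequality. For $k\le-1$ it follows from Lemmas \ref{lempoint} and \ref{lemarea}. Restrict the integral to $[L^2,T-L]$, insert \eqref{stirling}, multiply by $|\zeta'(\rho)|^{2k}$ and sum over $\gamma$. This gives (iii). \qed

\section{Proof of Proposition \ref{propgauss}}

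We use the notation of Lemma \ref{lemsound}. Large absolute constants $H,B,B',C$ will be chosen in that order.

\subsection{Comparison with independent variables}

Put $\ell=\lceil BK^2\rceil$, $\ell_j=2j\ell$, $z=T^{1/(40\ell)}$ and $z_j=z^{e^{-j}}$. Since $\cL\ge C$, we have $K^2<z\le x$. Let $\mathcal J$ be the least $j$ with $z_j<2$. Given angles $\theta_p$, define
\[
X_0=\sum_{z<p\le x}Y_p(\theta_p),\qquad X_j=\sum_{z_j<p\le z_{j-1}}Y_p(\theta_p),\qquad S_j=\sum_{i=j}^{\mathcal J}X_i\qquad(j\ge1).
\]

We write $\E$ for the mean when the $\theta_p$ are independent and uniform. Then $\E Y_p=0$ and $|Y_p|\le2/\sqrt p$, so $\E e^{uY_p}\le e^{2u^2/p}$. By Lemma \ref{lemsums},
\begin{equation}\label{subgauss}
\E e^{u|X_j|}\le2e^{O(u^2)}\quad(u\ge0,\ j\ge1),\qquad\E X_0^2\ll\log(2\ell).
\end{equation}

We write $\E_T$ for the mean when $\theta_p=t\log p$ and $t=t_1+t_2$. Here $t_1$ is uniform on $[0.6T,0.9T]$, and $t_2$ is independent of it, with the Fej\'er distribution of characteristic function $\max(1-\sqrt T|v|,0)$. The density of $t$ is at most $4/T$, and $t\notin[T/2,T-L]$ with probability $O(T^{-1/2})$. Moreover $\E_T(m/n)^{it}=0$ when $m\ne n$ and $mn\le\sqrt T$.

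Call a polynomial $\Pi$ in the $X_j$ \emph{admissible} if it has degree at most $2$ in $X_0$ and at most $\ell_j$ in $X_j$ for $j\ge1$. Its frequencies $m/n$ satisfy $mn\le x^4\prod_{j\ge1}z_{j-1}^{2\ell_j}\le T^{1/5}z^{11\ell}\le\sqrt T$. Hence
\begin{equation}\label{match}
\E_T\Pi=\E\Pi .
\end{equation}

Let $\Omega\ge1$, and let $W$ be a positive smooth function on $\mathbb R$ with $|W^{(r)}|\le\Omega^rW$ for all $r\ge0$. In particular $W(v+h)\le e^{\Omega|h|}W(v)$. Let $\mathcal C$ be the class of real smooth $\Psi$ with $|\Psi^{(r)}|\le\Omega^rW$ for all $r\ge0$. It contains $W$ and is closed under $\Psi\mapsto\Psi'/\Omega$. Let $G_j$ be the indicator of the event that $|X_i|\le\ell_i/\Omega$ for all $i\ge j$, and put $M=\max_{1\le j\le\mathcal J}\E e^{1+8\Omega|X_j|}$.

\begin{lemma}\label{lemreplace}
For $\Psi\in\mathcal C$ and $\Pi\in\{1,X_0^2\}$,
\[
\big|\E_T[G_1\Psi(S_1)\Pi]-\E\Psi(S_1)\,\E\Pi\big|\le\eta\,\E W(S_1)\,\E\Pi,\qquad\eta=\sum_{j=1}^{\mathcal J}(2M^2e^{-2\ell})^j .
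\]
\end{lemma}

\begin{proof}
Put $\eta_{\mathcal J+1}=0$ and $\eta_j=2M^2(\eta_{j+1}+e^{-\ell_j})$, so that $\eta_1=\eta$. We prove by downward induction on $j$ that
\begin{equation}\label{induct}
\big|\E_T[G_j\Psi(S_j)\Pi]-\E\Psi(S_j)\,\E\Pi\big|\le\eta_j\,\E W(S_j)\,\E\Pi
\end{equation}
for all $\Psi\in\mathcal C$ and all nonnegative admissible polynomials $\Pi$ in $X_0,\dots,X_{j-1}$. For $j=\mathcal J+1$ we have $S_j=0$ and $G_j=1$, so this is \eqref{match}.

Suppose that \eqref{induct} holds for $j+1$. Write $X=X_j$ and $n=\ell_j$, an even integer, and let $\mathcal T=\sum_{r<n}\Psi^{(r)}(S_{j+1})X^r/r!$. Taylor's theorem gives
\begin{equation}\label{taylor1}
|\Psi(S_j)-\mathcal T|\le W(S_{j+1})e^{\Omega|X|}\frac{(\Omega X)^n}{n!}\le W(S_{j+1})e^{-n+4\Omega|X|}.
\end{equation}
We also have
\begin{equation}\label{taylor2}
\big|\mathbf 1_{|X|\le n/\Omega}\Psi(S_j)-\mathcal T\big|\le W(S_{j+1})(e^2\Omega X/n)^n .
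\end{equation}
For $|X|\le n/\Omega$ this follows from the first inequality in \eqref{taylor1}. Otherwise it follows from $\sum_{r<n}(\Omega|X|)^r/r!\le(\Omega|X|/n)^ne^n$.

We now make three replacements, measuring their errors in units of $\E W(S_{j+1})\E\Pi$.

First replace $\E_T[G_j\Psi(S_j)\Pi]$ by $\E_T[G_{j+1}\mathcal T\Pi]$. We use \eqref{taylor2} and apply the induction hypothesis to $W$ and $(e^2\Omega X/n)^n\Pi$. As $(e^2\Omega X/n)^n\le e^{-n+8\Omega|X|}$, the error is at most $(1+\eta_{j+1})Me^{-n}$.

Next replace $\E_T[G_{j+1}\mathcal T\Pi]$ by $\E\mathcal T\,\E\Pi$, term by term. For odd $r$ we write
\[
(\Omega X)^r=\tfrac14(\Omega X)^{r-1}(1+\Omega X)^2-\tfrac14(\Omega X)^{r-1}(1-\Omega X)^2 .
\]
Thus each $(\Omega X)^r$ with $r<n$ is a difference of two nonnegative polynomials of degree at most $n$, whose sum is at most $(1+\Omega|X|)^{r+1}$. The induction hypothesis for $\Psi^{(r)}/\Omega^r$ bounds the total error by $\eta_{j+1}\E\sum_r(1+\Omega|X|)^{r+1}/r!\le\eta_{j+1}M$.

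Last, replace $\E\mathcal T$ by $\E\Psi(S_j)$. By \eqref{taylor1} the error is at most $Me^{-n}$.

The three errors add up to at most $2M(\eta_{j+1}+e^{-n})$. By independence and Jensen's inequality, $\E W(S_j)\ge\E W(S_{j+1})\E e^{-\Omega|X|}\ge\E W(S_{j+1})/M$. This proves \eqref{induct}.
\end{proof}

\subsection{The choice of test functions}

Write $S=S_1$ and $\psi(u)=\log\E e^{uS}$. Let $\E_u$ be the mean with density $e^{uS-\psi(u)}$ relative to $\E$. Under $\E_u$ the $Y_p$ remain independent, and $S$ has mean $\psi'(u)$ and variance $\psi''(u)$. For $u\ge0$, the variance of $Y_p$ is at least $e^{-4u/\sqrt p}w_p^2/(2p)$. So for $0\le u\le3K$, Lemma \ref{lemsums} gives
\begin{equation}\label{variance}
\psi''(u)\ge\sum_{K^2<p\le z}\frac1{2p}\Big(1-\frac{12K}{\sqrt p}-\frac{4\log p}{\log x}\Big)\ge\frac{\cL'}2,\qquad\cL'=\cL-O_B(1).
\end{equation}
Also $\psi''(u)\le\sum_{p\le z}4/p\ll\cL+K$.

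Put $R=B'K$ and $V'=V+2R$. We have $\psi(0)=\psi'(0)=0$, and $\psi'(3K)\ge3K\cL'/2\ge V'$ when $C$ is large. We may therefore fix $u\in[0,3K]$ with $\psi'(u)=V'$. By \eqref{variance},
\begin{equation}\label{legendre}
uV'-\psi(u)\le uV'-\frac{u^2\cL'}4\le\frac{V'^2}{\cL'}\le\frac{V^2}\cL+O_{B,B'}(K^2).
\end{equation}

Define
\[
m(v)=\frac{\sin^2v}{v^2(1-v^2/\pi^2)},\qquad\omega(v)=C_0\frac{\cosh1-\cos v}{1+v^2},
\]
with an absolute $C_0$ so large that $|m|\le\omega$ on $\mathbb R$. Then $m\le1$ everywhere, $m(v)\le0$ for $|v|\ge\pi$, and $\int m=\pi$ by Poisson summation. Both functions are entire and are $O(e^{2|\Im v|}/(1+|v|^2))$, while $\omega(v)\asymp1/(1+v^2)$ on $\mathbb R$. Cauchy's estimate on circles of radius $r$ therefore gives $|m^{(r)}|,|\omega^{(r)}|\le C_1^r\omega$ on $\mathbb R$, with $C_1$ absolute. We take
\[
\Psi(v)=e^{u(v-V')}m\Big(\frac{v-V'}H\Big),\qquad W(v)=e^{u(v-V')}\omega\Big(\frac{v-V'}H\Big).
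\]
By Leibniz's rule, these satisfy the hypotheses of Lemma \ref{lemreplace} with $\Omega=3K+C_1$.

Let $s^2=\psi''(u)$. Since the $Y_p$ are bounded, the Berry--Esseen theorem shows that the distribution function of $S-V'$ under $\E_u$ is within $O(1/s)$ of that of a centred Gaussian of variance $s^2$. Both $m$ and $\omega$ have bounded variation. Hence, for $f\in\{m,\omega\}$,
\[
\E_uf\Big(\frac{S-V'}H\Big)=\frac H{s\sqrt{2\pi}}\int_{\mathbb R}f(v)e^{-H^2v^2/(2s^2)}dv+O(1/s).
\]
Fix $H$ large. By \eqref{variance}, $s/H$ is large once $C$ is, and then both means are positive and $\asymp H/s$. Thus, for an absolute $c_1\in(0,1)$,
\begin{equation}\label{local}
\E\Psi(S)\ge c_1\E W(S),\qquad\E W(S)\gg e^{\psi(u)-uV'}/s .
\end{equation}

By \eqref{subgauss} we have $M\le e^{O(K^2)}$, with a constant independent of $B$. Choose $B$ so that $\eta\le c_1/4$, and then $B'$ so that $\E X_0^2\le c_1R^2/8$. Lemma \ref{lemreplace} gives
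\[
\E_T\Big[G_1\Big(\Psi(S)-W(S)\frac{X_0^2}{R^2}\Big)\Big]\ge\frac{c_1}2\E W(S).
\]
The expression in brackets is at most $e^{3\pi HK}$, and it is positive only when $|X_0|<R$ and $|S-V'|<\pi H$. By \eqref{legendre} and \eqref{local}, these two conditions hold for our random $t$ with probability at least $\cL^{-1/2}\exp(-V^2/\cL-O_{B,B'}(K^2))$.

When they hold and $t\in[T/2,T-L]$, Lemma \ref{lemsound} gives $\log|\zeta(\sigma+it)|\le-V-R+\pi H+O(1)$. So $t\in\mathcal A(V)$, provided $B'$ is large enough. By \eqref{notsmall} the event $t\notin[T/2,T-L]$ is negligible. Since the density of $t$ is at most $4/T$, the proposition follows. \qed

\section{Proof of Proposition \ref{propextreme}}

Put $P=LL_2$, $h=\frac12\log P$ and $w(v)=\max(1-|v|/h,0)$. The kernel
\[
\mathcal K(u)=\frac{1-\cos hu}{\pi hu^2}\big(1-\cos(u\log P)\big)
\]
is nonnegative on $\mathbb R$, and
\[
\widehat{\mathcal K}(v):=\int_{\mathbb R}\mathcal K(u)e^{-iuv}du=w(v)-\half w(v-\log P)-\half w(v+\log P).
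\]
In particular $\int\mathcal K=1$. For $2L^3\le t\le T$ we have
\[
\int_{-L^3}^{L^3}\log\zeta(\sigma+it+iu)\mathcal K(u)\,du=\sum_{n\ge2}\frac{\Lambda(n)\widehat{\mathcal K}(\log n)}{n^{\sigma+it}\log n}+O(1).
\]
To see this, move the path to $\Im u=\sigma-2$, extend it to the whole line, and integrate the Dirichlet series termwise. The errors are bounded by Lemma \ref{lemsize} and the estimate $\mathcal K(u)\ll P^{9/4}|u|^{-2}$ for $|\Im u|\le3/2$.

Now take real parts. The terms with $n\le\sqrt P$ and the higher prime powers contribute $O(P^{1/4})$. Hence
\[
\int_{-L^3}^{L^3}\log|\zeta(\sigma+it+iu)|\mathcal K(u)\,du=-\half Q(t)+O(P^{1/4}),
\]
where
\[
Q(t)=\sum_pq_p\cos(t\log p),\qquad q_p=p^{-\sigma}w(\log(p/P))\ge0 .
\]
Since $Q$ is even, it suffices to prove that
\begin{equation}\label{largeQ}
\meas\big\{|t|\le T:\ Q(t)\ge(1+o(1))\sqrt{2\beta LL_3/L_2}\big\}\ge T^{1-\beta-o(1)}.
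\end{equation}

Let $\mathcal P$ be the set of primes with $L_3<\log(p/P)\le L_2/L_3$. For $p\in\mathcal P$ put
\[
\epsilon_p=\frac{\beta P}{2L_3\,p\log^2(p/P)} .
\]
Uniformly on $\mathcal P$ we have $q_p\sim p^{-1/2}$ and $\log(1/\epsilon_p)\sim\log(p/P)\to\infty$. Lemma \ref{lemsums} and partial summation give $\sum_{\mathcal P}1/(p\log(p/P))\sim L_3/L_2$.

Let $\nu_p$, for $p\in\mathcal P$, be independent random variables equal to $1,-1,0$ with probabilities $\epsilon_p,\epsilon_p,1-2\epsilon_p$. Put
\[
Z_1=\sum_{\mathcal P}|\nu_p|\log(1/\epsilon_p),\qquad Z_2=\sum_{\mathcal P}|\nu_p|q_p\sqrt{(1-2\epsilon_p)/\epsilon_p}.
\]
The estimates above give
\[
\E Z_1\sim\beta L,\qquad\sum_{\mathcal P}\epsilon_p=o(L),\qquad\E Z_2\sim\sqrt{2\beta LL_3/L_2},
\]
and the variance of $Z_2$ is at most $2\sum_{\mathcal P}q_p^2\ll1$. Let $\mathcal M$ be the set of vectors $\nu$ with $Z_1\le(1+1/L_2)\E Z_1$. Markov's inequality gives $\mathbb P(\mathcal M)\gg1/L_2$, and Rankin's trick gives
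\[
|\mathcal M|\le e^{(1+1/L_2)\E Z_1}\prod_{\mathcal P}(1+2\epsilon_p)=T^{\beta+o(1)} .
\]

Identify $\nu$ with the rational number $\prod p^{\nu_p}$. Consider the symmetric matrix, indexed by $\mathcal M$, whose $(m,n)$ entry is $q_p/2$ if $m/n=p^{\pm1}$ and is $0$ otherwise. Let $\lambda$ be its largest eigenvalue. The set $\mathcal M$ is closed under replacing a coordinate by $0$. So the Rayleigh quotient of the vector $(\sqrt{\mathbb P(\nu)})_{\nu\in\mathcal M}$ is exactly $\E[Z_2\mid\mathcal M]$. By the Cauchy--Schwarz inequality,
\[
\lambda\ge\E[Z_2\mid\mathcal M]\ge\E Z_2-O(\sqrt{L_2}).
\]

By the Perron--Frobenius theorem, $\lambda$ has a unit eigenvector $(r_m)$ with nonnegative entries. Put $R(t)=\sum_{m\in\mathcal M}r_mm^{it}$. Then $(Q-\lambda)R$ has nonnegative coefficients, and hence so does $(Q-\lambda)|R|^2$. Also $|R|^2$ has nonnegative coefficients and constant term $1$. Since $\max(1-|t|/T,0)$ has nonnegative Fourier transform, we conclude that
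\[
\int_{-T}^T(Q(t)-\lambda+1)|R(t)|^2\Big(1-\frac{|t|}T\Big)dt\ge T .
\]
The integrand is at most $Q(0)|\mathcal M|\le L|\mathcal M|$. Therefore $Q(t)\ge\lambda-1$ on a set of measure at least $T/(L|\mathcal M|)$, which proves \eqref{largeQ}. \qed

\section{Proof of Proposition \ref{propmean}}

We first remove the pole of $\zeta$. The function $\zeta_1(s)=-i\tan(\frac{s-1}2)\zeta(s)$ is holomorphic and nonzero for $\half<\Re s<4$. Choose its logarithm so that $\log\zeta_1(s)=\log\zeta(s)+O(e^{-t})$ as $t=\Im s\to+\infty$. By Lemma \ref{lemsize}, for $\sigma\le\Re s\le3$ and all $t$,
\begin{equation}\label{zeta1}
|\zeta_1(s)|^k\le(|t|+2)^{O(L_2)},\qquad\frac{\zeta_1'}{\zeta_1}(s)\ll L\log(|t|+2).
\end{equation}

Put $\Delta=T/L^3$, $\delta=L^2/\Delta$ and $\mathcal I=[T/L,T-T/L]$. For $2T/L\le u\le T-2T/L$ define
\[
f(s)=\zeta_1(s)^k\exp\Big(\frac{(s-\sigma-iu)^2}{2\Delta^2}\Big),\qquad\widehat f(v)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}f(\sigma+it)e^{ivt}dt .
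\]
All estimates below are uniform in $u$. For $t\notin\mathcal I$ we have $|t-u|\ge L^2\Delta$, so there the Gaussian factor overwhelms the bounds \eqref{zeta1}. Move the integral to $\Re s=3$, replace $\zeta_1^k$ by $\zeta^k$, and integrate termwise. For all real $v$ this gives
\begin{equation}\label{fhat}
\widehat f(v)=\Delta\sum_n\frac{d_k(n)}{n^\sigma}e^{iu(v-\log n)-\Delta^2(v-\log n)^2/2}+O\big(e^{(3-\sigma)v-L^3}\big).
\end{equation}
The terms with $|v-\log n|\ge\delta$ can be absorbed into the error, since $\sum|d_k(n)|n^{-3}\ll1$ and $n^{3-\sigma}\le e^{(3-\sigma)v+3|v-\log n|}$.

On $\Re s=\sigma$ we have $\Re(f'/f)=k\Re(\zeta_1'/\zeta_1)$. Put $L_0=L/2-L_2$. By \eqref{D}, we have $D_\alpha(t)\ge L_0+\Re(\zeta_1'/\zeta_1)(\sigma+it)$ on $\mathcal I$. The transform of $f'$ is $-v\widehat f(v)$, so Plancherel's theorem gives
\[
\int_{\mathcal I}|f(\sigma+it)|^2D_\alpha(t)\,dt\ge\int_{\mathbb R}\Big(L_0+\frac v{|k|}\Big)|\widehat f(v)|^2dv-O(1).
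\]
By \eqref{fhat}, the range $v\le-\delta$ contributes $O(1)$. For $v>-\delta$ the integrand is nonnegative, and we keep only the intervals $|v-\log n|<\delta$ with $n\le T/L^6$. These are disjoint, and on each of them only the term $n$ survives in \eqref{fhat}. It follows that
\begin{multline*}
\int_{\mathcal I}|\zeta_1(\sigma+it)|^{2k}D_\alpha(t)e^{-(t-u)^2/\Delta^2}dt\\
\ge(1+o(1))\sqrt\pi\Delta\sum_{n\le T/L^6}\frac{d_k(n)^2}{n^{2\sigma}}\Big(L_0+\frac{\log n}{|k|}\Big).
\end{multline*}
Integrate over $u$, using $D_\alpha>0$ and $\int_{\mathbb R}e^{-(t-u)^2/\Delta^2}du=\sqrt\pi\Delta$. Since $|\zeta_1|\sim|\zeta|$ on $\mathcal I$ and $L_0\sim L/2$, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{AB} L.-P. Arguin and E. Bailey, \emph{Lower bounds for the large deviations of Selberg's central limit theorem}, Mathematika \textbf{71} (2025).

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

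\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{BFH} H. M. Bui, A. Florea and A. Heycock, \emph{Small values of the Riemann zeta-function near the critical line}, arXiv:2610.27591.

\bibitem{Carleman} T. Carleman, \emph{\"Uber ein Minimalproblem der mathematischen Physik}, Math. Z. \textbf{1} (1918), 208--212.

\bibitem{CM} A. Chirre and K. Mahatab, \emph{Large oscillations of the argument of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1776--1785.

\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{On mean values of the zeta-function}, Mathematika \textbf{31} (1984), 159--161.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, Contemp. Math. \textbf{578} (2012), 99--118.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Lower bounds for negative moments of $\zeta'(\rho)$}, Mathematika \textbf{69} (2023); arXiv:2208.06922.

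\bibitem{Gonek} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{Harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022); arXiv:2003.09368.

\bibitem{Hejhal} D. A. Hejhal, \emph{On the distribution of $\log|\zeta'(\frac12+it)|$}, in: Number theory, trace formulas and discrete groups, Academic Press, 1989, 343--370.

\bibitem{HKO} C. P. Hughes, J. P. Keating and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. R. Soc. Lond. A \textbf{456} (2000), 2611--2627.

\bibitem{MN} M. B. Milinovich and N. Ng, \emph{A note on a conjecture of Gonek}, Funct. Approx. Comment. Math. \textbf{46} (2012), 177--187.

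\bibitem{Mont} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. \textbf{52} (1977), 511--518.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. \textbf{41} (2009), 199--207.

\bibitem{Ng} N. Ng, \emph{Extreme values of $\zeta'(\rho)$}, J. Lond. Math. Soc. \textbf{78} (2008), 273--289.

\bibitem{PC1} A. Pearce-Crump, \emph{Lower bounds for discrete moments in a conjecture of Ng}, arXiv:2606.12376.

\bibitem{PC2} A. Pearce-Crump, \emph{Negative discrete second moments of Dirichlet $L$-functions}, arXiv:2606.25094.

\bibitem{Sound} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009), 981--993.

\bibitem{Tao} T. Tao, \emph{The alternative hypothesis for unitary matrices}, blog post, What's new, 2019.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

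\end{thebibliography}

\end{document}
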